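\documentclass[a4paper,UKenglish,cleveref,thm-restate]{lipics-v2021}

\pdfoutput=1
\hideLIPIcs
\nolinenumbers

\title{Forbidden Patterns and the Number of Order Types}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Computational geometry}
\keywords{order types, forbidden patterns, Marcus--Tardos theorem, enumeration}

\usepackage{mathtools}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\eqdef}{\coloneqq}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\depth}{\mathsf{depth}}

\begin{document}

\maketitle

\begin{abstract}
    By the Marcus--Tardos theorem, the permutations avoiding a fixed pattern form a superexponentially small proportion of all permutations.
    Motivated by this, Goaoc and Welzl [JACM '23] raised the problem of counting the order types which avoid a fixed pattern.

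    We prove that the theorem has no counterpart for order types.
    There is a planar pattern on 96 points which is avoided by $c^n n^{4n}$ labelled order types on $n$ points for some $c>0$, that is, by all of them up to a single-exponential factor.
    The corresponding statement holds in every dimension.
    We also prove that order types avoiding this planar pattern are exponentially rare for most values of~$n$, so that the exponential rate is the correct one.
\end{abstract}

\section{Introduction}
The \emph{order type} of a finite point set in the plane records the orientation of each of its triples, and thereby which subsets are convex, which segments cross, and which subsets can be cut off by a line.
Throughout this work, point sets are in general position.
Goodman and Pollack~\cite{goodman1986upper} and Alon~\cite{alon1986number} proved that the number $t(n)$ of labelled order types on~$n$ points is $n^{4n}$ up to a single-exponential factor.
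In~$\R^d$, the corresponding number $t_d(n)$ is $n^{d^2n}$ up to such a factor.
An order type \emph{avoids} a pattern~$\tau$ if none of its subsets has order type~$\tau$.
We write $t(n,\tau)$ and $t_d(n,\tau)$ for the number of labelled order types which do so.

For permutations, the effect of avoiding a pattern is drastic: Marcus and Tardos~\cite{marcus2004excluded} proved that only $2^{O(n)}$ of the $n!$ permutations remain.
This theorem underlies the theory of twin-width, which in turn explains when a hereditary class of ordered graphs has exponential growth~\cite{twin-width4}.
Much less is known for order types.
Forbidden order types have been studied in relation to Ramsey and Erdős--Szekeres theorems~\cite{nesetril1998ramsey,karolyi2006erdos,karolyi2012erdos}, to random and grid point sets~\cite{han2019extremal}, and to algorithms~\cite{eppstein2018forbidden}.
The counting problem was put forward by Goaoc and Welzl~\cite{goaoc2023convex}.
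Citing the Marcus--Tardos theorem as motivation, they asked whether, for every~$\tau$, the proportion of order types avoiding~$\tau$ tends to~0.
This holds when~$\tau$ is in convex position by the Erdős--Szekeres theorem~\cite{erdos1935combinatorial}, and they proved a bound of $O(1/n)$ when~$\tau$ is a triangle enclosing a convex chain over one of its sides.

One cannot hope for only $2^{O(n)}$ unlabelled order types to avoid each pattern, because the stretched permutations of Eppstein~\cite{eppstein2018forbidden} form a proper hereditary class with superexponential growth.
This class however has at most $n^{2n}$ labelled members.
It leaves room for a Marcus--Tardos theorem stating that a forbidden pattern always lowers the exponent in~$n^{4n}$, or at least always leaves a superexponentially small proportion of order types.
We rule out any such statement, in all dimensions.
\begin{restatable}{theorem}{mainthm}\label{thm:main}
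    For every $d \ge 2$, there are an order type~$\tau$ in~$\R^d$ and constants $c,c'>0$ such that for all~$n$,
    \[ t_d(n,\tau) \ \ge\ c^n\, n^{d^2 n}, \qquad \text{and hence} \qquad t_d(n,\tau) \ \ge\ (c')^n\, t_d(n). \]
    For $d=2$, one can choose~$\tau$ with 96 points.
\end{restatable}
The conclusion passes to every pattern containing~$\tau$.
For instance, it holds for the order type of~$k$ uniformly random points in a cube, with probability tending to~1 as~$k$ grows.

Our planar pattern is what we call a \emph{hedgehog}: a convex polygon in which every vertex is replaced by two very close points, whose line is aimed through a prescribed side of the polygon (see \cref{sec:hedgehog-def}).
For these patterns, we complement \cref{thm:main} with an upper bound.
\begin{restatable}{theorem}{upperthm}\label{thm:upper}
    For every hedgehog~$\tau$ and every $\eta>0$, there is $\delta>0$ with the following property.
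    For every large enough integer~$X$, all but at most $\eta X$ of the integers $n \in [X,2X)$ satisfy $t(n,\tau) \le e^{-\delta n}\, t(n)$.
\end{restatable}
Together, the two results determine the rate for one pattern.
\begin{corollary}\label{cor:rate}
    There are a planar order type~$\tau$ on 96 points and constants $C,\delta>0$ such that the proportion of $n$-point order types avoiding~$\tau$ is at least $e^{-Cn}$ for all~$n$, and at most $e^{-\delta n}$ for at least $99\%$ of the integers~$n$ in every large enough interval $[X,2X)$.
\end{corollary}
It does not matter here whether order types are labelled, since a planar order type has between $(n-1)!$ and $n!$ labellings~\cite{goaoc2023convex}.

Let us stress that we do not decide whether the proportion tends to~0 for \emph{every} pattern.
What we settle is the analogy with permutations: if it does, then in general it does so no faster than exponentially.

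\paragraph*{Overview of the proofs}
We describe the planar case.
The classical lower bound on~$t(n)$ inserts points one by one, each in any of the $\Theta(n^4)$ cells of the arrangement of lines spanned by the previous ones.
We need to keep this many choices for each point, while restricting the geometry enough to miss a pattern.

Start from two point sets~$A,B$ built recursively.
We shrink each of them to a tiny cluster and send it far away, so that~$A$ spans $\Omega(n^2)$ nearly vertical lines, and~$B$ spans $\Omega(n^2)$ nearly horizontal lines.
These lines form a grid with $\Omega(n^4)$ cells, in which we place a third set~$Q$ of linear size.
Similar grids are used by Caraballo et al.~\cite{caraballo2018number} and Scheucher~\cite{scheucher2020many} to find many order types with small coordinates.
The new ingredient is an invariant, which lets the construction be iterated without creating all patterns:
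\begin{itemize}
    \item If the lines spanned by~$A$ and~$B$ have very rapidly increasing slopes, then~$Q$ is a subset of a \emph{stretched grid} in the sense of Bukh, Matoušek, and Nivasch~\cite{bukh2011lower}, whichever cells are chosen. Such a set avoids a small pattern which we call a \emph{tripod}.
    \item Conversely, a suitably arranged subset of a stretched grid spans $\Omega(n^2)$ lines with very rapidly increasing slopes. Thus $A \cup B \cup Q$ can itself be used as a cluster at the next level.
\end{itemize}
The result is a tree of nested clusters.
Lines spanned inside a cluster cut through the points outside, which is where the many order types come from, but lines spanned outside a cluster never cut through it.
Using the latter, we show that any copy of our pattern would have three large pieces within a single set~$Q$, and these would contain a tripod.

For \cref{thm:upper}, we use an insertion argument in the spirit of Kesten's pattern theorem~\cite{kesten1963number}.
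Every point set has linear-size parts in convex position~\cite{barany1998positive}, and they provide $\Omega(n^4)$ cells for each point needed to complete a hedgehog.
Inserting a small linear number of hedgehogs in this way gives many order types, from which the inserted points can partly be recovered.

\paragraph*{Open problems}
The main one remains the question of Goaoc and Welzl for arbitrary patterns.
Next, the exceptional values of~$n$ in \cref{thm:upper} are there only because we cannot exclude sudden jumps in~$t(n)$.
A proof that $t(n+1) = O(n^4\, t(n))$ would remove them.

We made no effort to minimise the pattern of \cref{thm:main}, and it would be interesting to characterise the patterns for which its conclusion holds.
Finally, our point sets have enormous coordinates.
We ask whether \cref{thm:main} remains true for order types realisable in a grid of polynomial size.

\section{Preliminaries}\label{sec:prelim}
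We write $[n] \eqdef \{1,\dots,n\}$. The dimension $d \ge 2$ is fixed, and constants may depend on it.
The $i$th coordinate of $p \in \R^d$ is denoted by $x_i(p)$.

\subsection{Order types}
The \emph{orientation} of a tuple $(p_0,\dots,p_d)$ of points in~$\R^d$ is the sign of $\det(p_1-p_0,\dots,p_d-p_0)$, or equivalently of the determinant with rows $(1,p_i)$.
A set is in \emph{general position} if no tuple of distinct points has orientation~0.
Two such sets labelled by~$[n]$ have the same \emph{labelled order type} if corresponding tuples have the same orientation.
A \emph{copy} of an order type~$\tau$ is a subset which admits an orientation-preserving bijection to a realisation of~$\tau$.

The hyperplane spanned by $p_0,\dots,p_{d-1}$ \emph{separates} two points $x,y$ when the tuples $(p_0,\dots,p_{d-1},x)$ and $(p_0,\dots,p_{d-1},y)$ have opposite orientations.
It separates two sets if it separates every point of the first from every point of the second.
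Separation thus depends only on the order type.

\begin{theorem}[\cite{goodman1986upper,alon1986number}]\label{thm:all-order-types}
    There is a constant~$C$ such that $t_d(n) \le C^n n^{d^2n}$ for all~$n$.
\end{theorem}

\subsection{Planar point sets}
Call a planar set~$P$ in general position \emph{regular} if, among the lines spanned by~$P$, none is horizontal, no two are parallel, and no three meet in a point outside~$P$.
Every order type has a regular realisation, obtained by a small perturbation.
A \emph{crossing} is a point outside~$P$ lying on two spanned lines, and a \emph{cell} is a component of the complement of all spanned lines.
The labelled order type of $P \cup \{q\}$ determines the cell containing~$q$.

Each crossing is the lowest point of the closure of one cell, which we call \emph{its} cell.
Since no line is horizontal, different crossings have different cells.
There are $3\binom{n}{4}$ crossings, which gives the following classical bound.
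\begin{fact}\label{fact:one-more-point}
    For all $n \ge 4$, $t(n+1) \ge 3\binom{n}{4}\, t(n) \ge \frac{(n+1)^4}{210}\, t(n)$.
\end{fact}

We use the positive fraction Erdős--Szekeres theorem in the following form, which is obtained by combining the same-type lemma of~\cite{barany1998positive} with the Erdős--Szekeres theorem.
\begin{theorem}[Bárány and Valtr~\cite{barany1998positive}]\label{thm:positive-fraction}
    For every~$k$ there is $\beta>0$ such that any large enough planar set of~$n$ points in general position has disjoint subsets $Y_1,\dots,Y_k$, each of size at least $\beta n$, for which every triple in $Y_i \times Y_j \times Y_l$ with $i<j<l$ is positively oriented.
\end{theorem}
We then say that $Y_1,\dots,Y_k$ are \emph{in convex position}.

\subsection{Stretched sets}\label{sec:stretched}
The next definition is a variant of the stretched grids of~\cite{bukh2011lower}.
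Let $X_1,\dots,X_d$ be finite sets of positive reals, and $R_i \eqdef \max X_i / \min X_i$.
They are \emph{$M$-separated} if for each~$i$, any two elements $x>y$ of~$X_i$ satisfy
\begin{equation}\label{eq:separated}
    x/y \ \ge\ M \cdot (R_1 \cdots R_{i-1})^2.
\end{equation}
A set $Q \subseteq X_1 \times \dots \times X_d$ is then \emph{$M$-stretched} if no two of its points agree in any coordinate.
We always assume $M \ge M_0 \eqdef 2(d+1)!$.

Take $I \subseteq [d]$ and $|I|+1$ points of~$Q$.
Consider the square matrix with one row for each point, one column of ones, and one column for each coordinate in~$I$.
The \emph{greedy term} in the expansion of its determinant is obtained by going through the $i \in I$ in decreasing order, and matching column~$i$ to the unmatched point with largest $i$th coordinate.
The last point is matched to the column of ones.
\begin{lemma}\label{lem:greedy}
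    This determinant is equal to its greedy term multiplied by a factor in $[\frac12,\frac32]$.
\end{lemma}
\begin{proof}
    Consider another term, and the largest $i \in I$ for which it does not match column~$i$ greedily.
    By~\eqref{eq:separated}, it loses a factor of at least $M(R_1 \cdots R_{i-1})^2$ on this column, while it gains at most $R_1 \cdots R_{i-1}$ on the remaining ones.
    It is thus at least~$M$ times smaller than the greedy term in absolute value, and there are fewer than $M/2$ such terms.
\end{proof}

A \emph{tripod} consists of three disjoint sets of~$d$ points, such that the hyperplane spanned by each of them separates the other two.
\begin{lemma}\label{lem:no-tripod}
    An $M$-stretched set is in general position, and contains no tripod.
\end{lemma}
\begin{proof}
    General position is \cref{lem:greedy} with $I=[d]$.
    Suppose that $D_1,D_2,D_3$ is a tripod, and compare points by their last coordinate.
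    Without loss of generality, the highest point~$x$ of the tripod is in~$D_1$, and the highest point~$y$ of $D_2 \cup D_3$ is in~$D_2$.
    Then all points of~$D_3$ are lower than both~$x$ and~$y$.
    The greedy terms for the tuples $(D_3,x)$ and $(D_3,y)$ both match column~$d$ to the last point, and coincide otherwise.
    The two tuples therefore have the same orientation, and the hyperplane spanned by~$D_3$ does not separate~$x$ from~$y$, a contradiction.
\end{proof}

If a hyperplane has a normal vector $N = (N_1,\dots,N_d)$ with $N_1,N_d \neq 0$, we call $N_1/N_d$ its \emph{slope}.
Say that a partition $Q = Q_1 \cup \dots \cup Q_d$ is \emph{layered} if whenever $p \in Q_j$, $q \in Q_{j'}$ and $j<j'$, we have $x_1(p) > x_1(q)$, and $x_i(p) < x_i(q)$ for all $i \ge 2$.
\begin{lemma}\label{lem:slopes}
    Let $Q_1,\dots,Q_d$ be a layered partition of an $M$-stretched set.
    Then each tuple in $Q_1 \times \dots \times Q_d$ spans a hyperplane which has a slope.
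    The absolute values of the slopes for any two distinct tuples differ by a factor of at least $M/9$.
\end{lemma}
\begin{proof}
    Fix a tuple $p = (p_1,\dots,p_d)$.
    A normal vector~$N$ is obtained by taking for~$N_i$, up to sign, the determinant defined above for these points and $I = [d] \setminus \{i\}$.
    For~$N_1$, the greedy term matches column~$j$ to~$p_j$ for each $j \ge 2$.
    For~$N_d$, it matches column~$j$ to~$p_{j+1}$ for $2 \le j \le d-1$, and then column~1 to~$p_1$, because $x_1(p_1) > x_1(p_2)$.
    By \cref{lem:greedy}, both are non-zero, and $|N_1/N_d|$ is within a factor~3 of
    \[ S(p) \ \eqdef\ x_d(p_d) \cdot \prod_{j=2}^{d-1} \frac{x_j(p_j)}{x_j(p_{j+1})} \cdot \frac{1}{x_1(p_1)}. \]
    View $S(p)$ as a product of~$d$ factors, one for each coordinate.
    Let $p' \neq p$ be another tuple, and let~$i$ be maximal with $p_i \neq p'_i$.
    For $j>i$, the $j$th factors of $S(p)$ and $S(p')$ are equal.
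    The $i$th factors differ by a ratio of at least $M(R_1 \cdots R_{i-1})^2$.
    For $j<i$, the $j$th factors differ by a ratio of at most~$R_j^2$.
    Thus $S(p)$ and $S(p')$ differ by a factor of at least~$M$.
\end{proof}

\section{Many Order Types Avoiding a Pattern}\label{sec:lower}
We now turn to \cref{thm:main}.
After describing the pattern, we define a class of point sets which avoid it, and then count their order types.

\subsection{The pattern}
\begin{definition}\label{def:burr}
    A \emph{burr} is a set in general position in~$\R^d$, partitioned into \emph{blocks} $T_1,\dots,T_{2d+4}$, such that
    \begin{enumerate}
        \item \label{item:same-type} the orientation of $d+1$ points taken in distinct blocks depends only on these blocks, and
        \item \label{item:splitter} for any distinct $l,i,j$, some~$d$ points of~$T_l$ span a hyperplane separating~$T_i$ from~$T_j$.
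    \end{enumerate}
\end{definition}
Both conditions depend only on the order type, so any copy of a burr is a burr.
\begin{fact}\label{fact:burr-exists}
    Burrs exist in every dimension $d \ge 2$.
\end{fact}
\begin{proof}
    Take points $u_1,\dots,u_{2d+4}$ in general position.
    For distinct $l,i,j$, the points $u_l,u_i,u_j$ are not collinear, hence some hyperplane through~$u_l$ strictly separates~$u_i$ from~$u_j$.
    Add to~$T_l$ a set of~$d$ affinely independent points of this hyperplane, within distance~$\epsilon$ of~$u_l$.
    For small~$\epsilon$, both conditions hold, and they survive a small perturbation into general position.
\end{proof}
A planar burr with 96 points is given in \cref{fact:hedgehog-burr}.

\subsection{Nested clusters}
A \emph{scheme} is a rooted tree whose root is not a leaf, together with a vector $z(v) \in \R^d$ for each node~$v$ other than the root.
Its leaves are labelled by~$[n]$, and its other nodes are called \emph{inner}.
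Every node counts as one of its own ancestors, and a leaf is \emph{below} each of its ancestors.
Given $\epsilon>0$, we place the leaf~$\ell$ at the point
\[ p_\epsilon(\ell) \ \eqdef\ \sum_v \epsilon^{\depth(v)} z(v), \]
where~$v$ ranges over the ancestors of~$\ell$ other than the root.

Let us compute orientations when~$\epsilon$ is small.
Let $L = (\ell_0,\dots,\ell_d)$ be a tuple of distinct leaves.
For $s \in [d]$, let~$v_s$ be the highest ancestor of~$\ell_s$ below which none of $\ell_0,\dots,\ell_{s-1}$ lies.
Let~$\ell_{s'}$ be the first leaf of~$L$ below the parent of~$v_s$, so that $s'<s$, and let~$v'_s$ be the sibling of~$v_s$ which is an ancestor of~$\ell_{s'}$.
Define
\[ w_s \eqdef z(v_s) - z(v'_s) \qquad \text{and} \qquad \Delta(L) \eqdef \det(w_1,\dots,w_d). \]
The scheme is \emph{generic} if $\Delta(L) \neq 0$ for all~$L$.

\begin{lemma}\label{lem:scheme-orientation}
    If the scheme is generic and~$\epsilon$ is small enough, then for every~$L$, the orientation of $(p_\epsilon(\ell_0),\dots,p_\epsilon(\ell_d))$ is the sign of~$\Delta(L)$.
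    Furthermore, any scheme can be made generic by an arbitrarily small perturbation of its vectors.
\end{lemma}
\begin{proof}
    Since $s'<s$ for each~$s$, column operations show that the orientation is the sign of the determinant of the~$d$ vectors $p_\epsilon(\ell_s) - p_\epsilon(\ell_{s'})$.
    These are equal to $\epsilon^{\depth(v_s)}(w_s + O(\epsilon))$, which proves the first claim.

    For the second, it suffices to check that $\Delta(L)$ is a non-zero polynomial in the vectors~$z(v)$.
    The nodes $v_1,\dots,v_d$ are distinct, because~$\ell_s$ is the first leaf of~$L$ below~$v_s$.
    Each~$v'_s$ is an ancestor of the first leaf of~$L$ below its parent, and no~$v_t$ has this property, so $v'_s \neq v_t$ for all $s,t$.
    Taking $z(v_1),\dots,z(v_d)$ to be the standard basis and all other vectors to be~0 thus gives $\Delta(L)=1$.
\end{proof}

A generic scheme therefore has a well-defined labelled order type, and we identify its leaves with points.
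This order type is not changed by applying a linear map of positive determinant to all vectors, or by perturbing them slightly.
\begin{lemma}\label{lem:scheme-properties}
    The following hold in a generic scheme, for any inner node~$v$.
    \begin{enumerate}
        \item \label{item:inside} The leaves below~$v$ have the order type of the subscheme rooted at~$v$. The leaves which are children of~$v$ have the order type of their vectors.
        \item \label{item:outside} A hyperplane spanned by leaves which are not below~$v$ does not separate two leaves below~$v$.
        \item \label{item:mixed} If the leaves $\ell_0,\dots,\ell_{d-1}$ are children of~$v$, and the leaf~$q$ is a sibling of~$v$, then
        \[ \Delta(\ell_0,\dots,\ell_{d-1},q) = \det\bigl(z(\ell_1)-z(\ell_0),\ \dots,\ z(\ell_{d-1})-z(\ell_0),\ z(q)-z(v)\bigr). \]
    \end{enumerate}
\end{lemma}
\begin{proof}
    Points~\ref{item:inside} and~\ref{item:mixed} are read off the definition of~$\Delta$.
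    For point~\ref{item:outside}, let $\ell_0,\dots,\ell_{d-1}$ span the hyperplane, and let~$\ell_d$ be below~$v$.
    The vectors $w_1,\dots,w_{d-1}$ do not involve~$\ell_d$.
    Moreover~$v_d$ is an ancestor of~$v$, so neither~$v_d$ nor~$v'_d$ depends on which leaf below~$v$ was chosen.
    Hence neither does~$\Delta(L)$.
\end{proof}

Call a scheme \emph{admissible} if it is generic, every node has at most~$d$ inner children, and no tripod consists of leaves with a common parent.
\begin{lemma}\label{lem:avoid-burr}
    The order type of an admissible scheme contains no burr.
\end{lemma}
\begin{proof}
    Suppose that $T_1,\dots,T_{2d+4}$ is a burr consisting of leaves.
    Say that a block \emph{meets} a node if one of its points is below this node.
    Let~$v$ be a deepest node met by two blocks, say~$T_i$ and~$T_j$.

    Firstly, every block meets~$v$.
    Indeed, for $l \neq i,j$, some~$d$ points of~$T_l$ span a hyperplane separating~$T_i$ from~$T_j$.
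    By point~\ref{item:outside} of \cref{lem:scheme-properties}, one of them is below~$v$.

    Secondly, at most $d+1$ blocks have a point which is not below~$v$.
    Otherwise, pick such points $y_1,\dots,y_{d+2}$ in distinct blocks.
    They satisfy an affine dependency, in which all coefficients are non-zero by general position.
    Two coefficients have the same sign, say those of~$y_{d+1}$ and~$y_{d+2}$, and then the hyperplane spanned by $y_1,\dots,y_d$ separates~$y_{d+1}$ from~$y_{d+2}$.
    By condition~\ref{item:same-type} of \cref{def:burr}, it separates their entire blocks.
    Both blocks meet~$v$, which again contradicts point~\ref{item:outside} of \cref{lem:scheme-properties}.

    Thirdly, by choice of~$v$, each inner child of~$v$ is met by at most one block, and there are at most~$d$ such children.

    This leaves at least $(2d+4)-(d+1)-d = 3$ blocks all of whose points are children of~$v$.
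    By condition~\ref{item:splitter} of \cref{def:burr}, each of these three blocks has~$d$ points whose hyperplane separates the other two.
    They form a tripod, which contradicts admissibility.
\end{proof}

\subsection{Counting admissible schemes}
To count by induction, we need the root of a scheme to provide many hyperplanes with very different slopes.
Let $H(n) \eqdef \floor{n/(d(d+1))}^d$.
A scheme with~$n$ leaves is \emph{$M$-spread} if the vectors of the leaves which are children of the root span at least $H(n)$ hyperplanes having slopes, and the absolute values of these slopes pairwise differ by a factor of more than~$M$.
This too is preserved by small perturbations.

Let $\Oc(n,M)$ be the set of labelled order types of admissible $M$-spread schemes with~$n$ leaves.
It is non-empty: by \cref{lem:no-tripod,lem:slopes}, one may take a root with~$n$ children, whose vectors form a sufficiently stretched set with a layered partition into parts of size at least~$\floor{n/d}$.
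The sets $\Oc(n,M)$ are finite and decrease with~$M$, so they are all equal for large~$M$.
Let $\Oc(n)$ be this final value, and $f(n) \eqdef |\Oc(n)| \ge 1$.

\begin{lemma}\label{lem:recursion}
    There are constants $\alpha \in (0,1]$ and~$n_0 \ge d+1$ such that for all $n \ge n_0$,
    \[ f(n) \ \ge\ f(k)^d \cdot (\alpha n^d)^{dm}, \qquad \text{where } k \eqdef \floor{n/(d+1)} \text{ and } m \eqdef n - dk. \]
\end{lemma}
\begin{proof}
    Let $K \eqdef \lceil H(k)/2 \rceil$, which is $\Theta(n^d)$.
    As $d \ge 2$, we can choose~$\alpha$ and~$n_0$ so that $\floor{K/d} - n \ge \alpha n^d$ for $n \ge n_0$.
    Fix $M \ge M_0$. It suffices to prove the bound for $|\Oc(n,M)|$.

    Partition the labels once and for all into sets $A_1,\dots,A_d$ of size~$k$, each identified with~$[k]$, and a set~$Q$ of size~$m$.
    Partition~$Q$ further into $Q_1,\dots,Q_d$, each of size at least $\floor{m/d}$.
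    Since $m \ge n/(d+1)$, we have $|Q_1| \cdots |Q_d| \ge H(n)$.
    We will construct schemes in which the children of the root are the leaves in~$Q$, and~$d$ inner nodes $r_1,\dots,r_d$, with the leaves~$A_i$ below~$r_i$.

    \subparagraph*{Choice of the subschemes.}
    Pick any $\omega_1,\dots,\omega_d \in \Oc(k)$.
    For $i = 1,\dots,d$ in turn, we define a scheme~$\Sigma_i$ and a set~$X_i$ of positive reals, with $R_i \eqdef \max X_i / \min X_i$.
    Let~$\Sigma_i$ be an admissible scheme with order type~$\omega_i$ which is $M_i$-spread, for $M_i \eqdef 10M (R_1 \cdots R_{i-1})^2$.
    It exists because~$\omega_i$ belongs to $\Oc(k,M')$ for every~$M'$.
    Among the hyperplanes witnessing this, keep~$K$ whose slopes have the same sign~$\sigma_i$, and call them the \emph{walls} of~$\Sigma_i$.
    Let~$S_i$ be the set of absolute values of their slopes, and $X_i \eqdef \{2s : s \in S_i\}$.
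    By construction, $X_1,\dots,X_d$ are $10M$-separated.
    As $M_i > 2$, the sets~$S_i$ and~$X_i$ are disjoint, and there is an element of~$S_i$ between any two elements of~$X_i$.

    \subparagraph*{Choice of the leaves at the root.}
    Cut each~$X_i$ into~$d$ intervals of at least $\floor{K/d}$ elements.
    Allot these intervals to $Q_1,\dots,Q_d$, in decreasing order if $i=1$, and in increasing order otherwise.
    A \emph{placement} assigns to each $q \in Q$ a vector $z(q) \in X_1 \times \dots \times X_d$, such that each coordinate of $z(q)$ is in the interval allotted to the part containing~$q$, and no two vectors agree in any coordinate.
    There are at least $(\floor{K/d}-m)^{dm} \ge (\alpha n^d)^{dm}$ placements.
    Each is a $10M$-stretched set with a layered partition.

    \subparagraph*{Attaching the subschemes.}
    We now move~$\Sigma_i$ so that its wall with slope $\sigma_i s$ nearly becomes the hyperplane $x_i = s$.
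    Fix an index $i' \neq i$, and a large number~$\Lambda$.
    Let~$G$ be an invertible linear map $N \mapsto N'$ such that $N'_i = N_d$ and $N'_{i'} = \theta N_1/\Lambda$, the remaining coordinates of~$N'$ being $N_2/\Lambda,\dots,N_{d-1}/\Lambda$ in a fixed order.
    The sign $\theta = \pm 1$ is chosen to make $\det G$ positive.
    Apply the inverse transpose of~$G$ to all vectors of~$\Sigma_i$.
    This preserves the order type~$\omega_i$, and maps a hyperplane with normal~$N$ to one with normal~$N'$.
    Then use the root of~$\Sigma_i$ as the node~$r_i$, with
    \[ z(r_i) \ \eqdef\ \theta \sigma_i \Lambda\, e_{i'}, \]
    where $e_{i'}$ is the standard basis vector.

    Consider a wall of~$\Sigma_i$, with normal~$N$ and slope $N_1/N_d = \sigma_i s$, spanned by the leaves $\ell_0,\dots,\ell_{d-1}$.
    We have $N' \cdot z(r_i) = \sigma_i N_1 = s N_d$.
    Thus for any $y \in X_1 \times \dots \times X_d$,
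    \begin{equation}\label{eq:wall}
        N' \cdot \bigl(y - z(r_i)\bigr) \ =\ N_d \bigl(x_i(y) - s\bigr) + O(1/\Lambda).
    \end{equation}
    The main term is non-zero since $s \notin X_i$.
    We fix~$\Lambda$, independently of the placement, so large that the main term determines the sign in~\eqref{eq:wall} for all~$i$, all walls, and all~$y$.
    By the formula in point~\ref{item:mixed} of \cref{lem:scheme-properties}, which does not need genericity, $\Delta(\ell_0,\dots,\ell_{d-1},q)$ is a non-zero multiple of $N' \cdot (z(q) - z(r_i))$, and the multiplier does not depend on the placement.
    Hence for each $q \in Q$,
    \begin{equation}\label{eq:decode}
        \Delta(\ell_0,\dots,\ell_{d-1},q) \text{ is non-zero, and its sign determines whether } x_i(z(q)) > s.
    \end{equation}

    \subparagraph*{Conclusion.}
    Each placement now defines a scheme with~$n$ leaves.
    Perturb it to make it generic, without changing the sign of any non-zero value of~$\Delta$.
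    The leaves in~$Q$ contain no tripod by \cref{lem:no-tripod}, and the~$\Sigma_i$ are admissible, so the new scheme is admissible.
    By \cref{lem:slopes}, it is $M$-spread if the perturbation is small enough.
    Its order type is thus in $\Oc(n,M)$.

    The restriction of this order type to~$A_i$ is~$\omega_i$, so different choices of $\omega_1,\dots,\omega_d$ give different order types.
    For a fixed choice, two placements differ in the $i$th coordinate of some $q \in Q$, for some~$i$.
    Some $s \in S_i$ lies between the two values, and by~\eqref{eq:decode} the two order types differ.
    We have found at least $f(k)^d (\alpha n^d)^{dm}$ elements of $\Oc(n,M)$.
\end{proof}

It only remains to solve the recurrence and apply \cref{lem:avoid-burr}.
\mainthm*
\begin{proof}
    Let~$\tau$ be the order type of a burr, given by \cref{fact:burr-exists}, or by \cref{fact:hedgehog-burr} when $d=2$.
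    By \cref{lem:avoid-burr}, $t_d(n,\tau) \ge f(n)$.
    Set $D \eqdef d^2 \ln(2d+2)$ and $E \eqdef d \ln(1/\alpha)$, and fix $C \ge \max(d^2 \ln n_0,\ dD+E)$.
    We prove by induction that
    \[ \ln f(n) \ \ge\ d^2 n \ln n - Cn. \]
    For $n<n_0$, the right-hand side is at most~0, and $f(n) \ge 1$.
    For $n \ge n_0$, we have $k \ge n/(2d+2)$, and \cref{lem:recursion} gives
    \begin{align*}
        \ln f(n) \ &\ge\ dk\,(d^2 \ln k - C) + m\,(d^2 \ln n - E) \\
        &\ge\ d^2 n \ln n - dk\,(C+D) - mE.
    \end{align*}
    Since $k \le m$, we have $dkD + mE \le Cm$, and the claim follows from $n = dk+m$.
    This proves the first inequality with $c = e^{-C}$.
    The second follows by \cref{thm:all-order-types}.
\end{proof}

\section{Hedgehogs in Typical Order Types}\label{sec:upper}
From now on $d=2$.
We define hedgehogs, check that one of them is a burr, and prove \cref{thm:upper}.

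\subsection{Construction}\label{sec:hedgehog-def}
Let $r \ge 3$, with indices in~$[r]$ taken modulo~$r$, and let $\phi : [r] \to [r]$ satisfy $\phi(e) \notin \{e-1,e\}$ for all~$e$.
Consider non-empty sets
\begin{equation}\label{eq:parts}
    U_1,A_1,V_1,B_1,\quad U_2,A_2,V_2,B_2,\quad \dots,\quad U_r,A_r,V_r,B_r
\end{equation}
in convex position, in this order.
A \emph{support} of type $e \in [r]$ is a tuple $(u,a,v,b) \in U_e \times A_e \times V_e \times B_{\phi(e)}$.
It forms a convex quadrilateral, whose diagonals~$ab$ and~$uv$ meet in a point~$q$.
We call $(a,q)$ the \emph{needle} of this support.
A \emph{hedgehog} with aim~$\phi$ is a set of~$2r$ points consisting of one needle $(a_e,q_e)$ of each type.

\begin{lemma}\label{lem:hedgehog-type}
    A hedgehog is in general position, and its order type depends only on~$\phi$. Precisely,
    \begin{enumerate}
        \item three points from needles of types $e<e'<e''$ are positively oriented, and
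        \item for~$x$ in a needle of type $e' \neq e$, the triple $(a_e,q_e,x)$ is positively oriented if~$e'$ is in the cyclic interval from $\phi(e)+1$ to $e-1$, and negatively oriented otherwise.
    \end{enumerate}
\end{lemma}
\begin{proof}
    Both points of the needle of type~$e$ are convex combinations of points in $U_e \cup A_e \cup V_e$, and these three sets are consecutive in~\eqref{eq:parts}.
    As the orientation determinant is affine in each point, the first claim follows.
    For the second, let $b \in B_{\phi(e)}$ come from the support of type~$e$.
    Since~$q_e$ is in the open segment~$a_eb$, the triple $(a_e,q_e,x)$ is oriented like $(a_e,b,x)$.
    By the same convexity argument, the latter is positive if $A_e, B_{\phi(e)}, A_{e'}$ appear in this cyclic order, and negative otherwise.
\end{proof}

\begin{fact}\label{fact:hedgehog-burr}
    There is a hedgehog with 96 points which is a burr.
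\end{fact}
\begin{proof}
    Take $r=48$, and for $l \in [8]$, let~$T_l$ consist of the six needles of types $6l-5,\dots,6l$.
    On these six types, let~$\phi$ take the six values~$6i$ with $i \notin \{l-1,l\}$, indices of blocks being taken modulo~8.
    The first condition of \cref{def:burr} holds by the first point of \cref{lem:hedgehog-type}.
    By the second point, the needle of~$T_l$ with $\phi(e) = 6i$ spans a line which separates $T_{l+1},\dots,T_i$ from $T_{i+1},\dots,T_{l-1}$.
    Any two blocks other than~$T_l$ are separated by one of these six lines.
\end{proof}

\subsection{Inserting hedgehogs}
Fix a hedgehog~$\tau$ with~$r$ needles, and let~$\beta$ be given by \cref{thm:positive-fraction} for~$4r$ sets.
\begin{lemma}\label{lem:insertion}
    Let~$n$ be large enough, $1 \le g \le \beta n/2$, and $m \eqdef rg$. Then
    \[ t(n+m) \ \ge\ t(n,\tau) \cdot \left(\frac{\beta^4 n^4}{2}\right)^{m} \cdot \left(\frac{n}{2rm}\right)^{g}. \]
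\end{lemma}
\begin{proof}
    Call an order type \emph{rich} if it contains~$g$ pairwise disjoint copies of~$\tau$.
    We first show that any labelled order type on~$n$ points has at least $(\beta^4n^4/2)^m$ rich extensions by~$m$ labelled points.

    Fix a regular realisation~$P$, and subsets of~$P$ as in~\eqref{eq:parts}, each of size at least~$\beta n$.
    Index the new labels by the pairs $(e,j) \in [r] \times [g]$.
    For each new label $(e,j)$, choose a support of type~$e$, in such a way that the~$g$ supports of type~$e$ have pairwise distinct points in~$A_e$.
    As $g \le \beta n/2$, there are at least $(\beta^4n^4/2)^m$ ways to do so.
    The diagonals of each support meet in a crossing of~$P$.
    Place the new point $(e,j)$ in the cell of this crossing, very close to the crossing, keeping the whole set in general position.

    For each~$j$, the points $(1,j),\dots,(r,j)$ together with the corresponding points of $A_1,\dots,A_r$ form a small perturbation of a hedgehog.
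    By \cref{lem:hedgehog-type}, they are a copy of~$\tau$.
    These~$g$ copies are disjoint, so the extension is rich.
    Since~$P$ is regular, distinct supports of the same type define distinct crossings, and thus distinct cells.
    Different choices of supports therefore yield different labelled order types, as claimed.

    We now count the pairs $(\omega,S)$ where~$\omega$ is a rich order type labelled by $[n+m]$, and~$S$ is a set of~$m$ labels such that~$\omega$ avoids~$\tau$ once~$S$ is removed.
    By the above, there are at least
    \[ \binom{n+m}{m} \cdot t(n,\tau) \cdot (\beta^4n^4/2)^m \]
    such pairs.
    On the other hand, given~$\omega$, fix~$g$ disjoint copies of~$\tau$ in it.
    The set~$S$ must contain one of the~$2r$ points of each copy, so it can be chosen in at most $(2r)^g \binom{n+m}{m-g}$ ways.
    There are at most $t(n+m)$ choices for~$\omega$, and $\binom{n+m}{m-g} \le (m/n)^g \binom{n+m}{m}$.
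    Comparing the two counts proves the lemma.
\end{proof}

The last factor in \cref{lem:insertion} is large when~$g$ is a small fraction of~$n$.
To benefit from it, we need $t(n+m)$ not to be much larger than $n^{4m}\, t(n)$.
This is true for most~$n$ by averaging.
\begin{lemma}\label{lem:no-jumps}
    For every $\eta>0$ there is~$K$ such that for all integers $X \ge 4$ and $1 \le m \le X$, all but at most $\eta X$ of the integers $n \in [X,2X)$ satisfy $t(n+m) \le (Kn^4)^m\, t(n)$.
\end{lemma}
\begin{proof}
    For $n \ge 4$, define $h(n) \eqdef \ln t(n) - 4 \ln (n!) + n \ln 210$.
    We have $h(4) > 0$, and~$h$ is non-decreasing by \cref{fact:one-more-point}.
    By \cref{thm:all-order-types} and $n! \ge (n/e)^n$, there is a constant~$C_1$ such that $h(n) \le C_1 n$.
    Therefore
    \[ \sum_{n=X}^{2X-1} \bigl(h(n+m)-h(n)\bigr) \ =\ \sum_{j=0}^{m-1} \bigl(h(2X+j)-h(X+j)\bigr) \ \le\ 3C_1 X m. \]
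    The terms on the left are non-negative, so at most $\eta X$ of them exceed $3C_1 m/\eta$.
    For any other~$n$, using $n+m \le 2n$, we obtain
    \[ \frac{t(n+m)}{t(n)} \ \le\ \left(\frac{(n+m)!}{n!}\right)^4 e^{3C_1m/\eta} \ \le\ \bigl(16\, e^{3C_1/\eta}\, n^4\bigr)^m. \qedhere \]
\end{proof}

Combining \cref{lem:insertion,lem:no-jumps} yields the upper bound.
\upperthm*
\begin{proof}
    Let~$K$ be given by \cref{lem:no-jumps}.
    Choose $\epsilon>0$ with $\epsilon \le \min(\beta/2,\ 1/r)$, and small enough that
    \[ \left(\frac{2K}{\beta^4}\right)^{r} \cdot 2r^2\epsilon \ \le\ e^{-1}. \]
    For large~$X$, let $g \eqdef \floor{\epsilon X}$ and $m \eqdef rg \le X$.
    \Cref{lem:insertion} applies to every $n \in [X,2X)$, and $2rm/n \le 2r^2\epsilon$.
    If~$n$ is not one of the exceptions of \cref{lem:no-jumps}, then
    \[ \frac{t(n,\tau)}{t(n)} \ \le\ \left(\frac{2K}{\beta^4}\right)^{m} (2r^2\epsilon)^g \ \le\ e^{-g}. \]
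    As $g \ge \epsilon n/4$ for large~$X$, we may take $\delta \eqdef \epsilon/4$.
\end{proof}

Finally, the pattern of \cref{fact:hedgehog-burr} is both a burr and a hedgehog.
\Cref{thm:main,thm:upper} thus both apply to it, which proves \cref{cor:rate}.

\end{document}
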